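\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rank}{rank}

\title{\uppercase{Singularities of parallel surfaces via lines of curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fukui and Hasegawa on the
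singularity types and the $\cK$-versality of the distance squared
unfoldings which generate parallel surfaces (Theorem~\ref{thm:main}).
Away from umbilics, Rodrigues' formula puts the distance squared function
in the form $Au^{k+1}+Bv^2$ with units $A$ and $B$, for every $k$ at once.
Versality then means that the first few derivatives of a line of curvature
are linearly independent. At umbilics it reduces to one linear condition
on the first fundamental form.
\end{abstract}

\section{Introduction}

A surface moving with unit speed along its normals is the simplest model
of a wave front. If it starts as a regular surface $g:U\to\R^3$, where
$U\subset\R^2$ is open, then at time $t$ it is the parallel surface
\[
 g^t=g+t\n ,
\]
where $\n$ is the unit normal of $g$. The map $g^t$ stops being an
immersion when $t$ reaches a principal radius of curvature. The
singularities of generic fronts and of their evolutions were listed by
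Arnol'd and Zakalyukin (see \cite{AGV}, and \cite{B} for parallels). One
would like to read off from the geometry of $g$ which of them appears at a
given point.

Huygens' principle presents $g^t$ as an envelope of spheres, and so leads
to the family
\begin{equation}\label{eq:Phi}
 \Phi(u,v,x,t)=-\frac12\left(\|x-g(u,v)\|^2-t^2\right),
 \qquad (x,t)\in\R^3\times\R .
\end{equation}
Porteous \cite{P1,P2} related the singularities of its members to ridge
points and umbilics. Fukui and Hasegawa \cite[Theorem~3.4]{FH} determined,
for the types $A_2$, $A_3$, $A_4$ and $D_4^\pm$, when $\Phi$ or its
restriction to a fixed time is $\cK$-versal. Their answer also involves the
sub-parabolic points of Bruce and Wilkinson \cite{BW}. Their proof expands
a principal curvature and a principal vector in the coefficients of a Monge
form, derives coefficient criteria for $A_2$, $A_3$ and $A_4$, and matches
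the two. Versality is then decided by Gaussian elimination, which for $A_4$
involves all $21$ monomials of degree at most five.

The shape of $g^t$ itself can also be found from recognition criteria for
fronts. This is done in \cite[Theorem~3.5]{FH}, by Pember, Rossman, Saji
and Teramoto \cite{PRST} in Lie sphere geometry, and very concisely by
Teramoto \cite{T} in curvature line coordinates. Those arguments concern
the map $g^t$ rather than the versality of $\Phi$.

In this paper we prove the whole of \cite[Theorem~3.4]{FH} without any of
the expansions just described. The main observation is that, away from
umbilics, the local algebra of the distance squared function is the algebra
of jets along a line of curvature $\gamma$. The velocities of $\Phi$ are the
coordinate functions of the surface and a constant. Hence versality is a
statement about the space curve $\gamma$. At a first order ridge point it
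says that $\gamma$ has non-zero geodesic curvature, and at a second order
ridge point that $\gamma$ has non-zero torsion. From singularity theory the
proof uses only three textbook facts, stated in
Subsection~\ref{sec:unfoldings}. It uses no criterion for fronts.

Several ingredients are known. Testing a singularity along a curve is the
idea of Porteous' probes \cite{P2}, and the rank test for versality in one
variable is that of Bruce and Giblin \cite{BG}. Lemma~\ref{lem:curve} is a
form of the Codazzi equation, and its first part is the known description
of sub-parabolic points as geodesic inflections \cite{Mo}. At umbilics we
follow the outline of \cite{FH}, but we normalize the cubic form instead of
the metric, which removes the determinants.

\section{Preliminaries from differential geometry}

All maps are of class $C^\infty$. We fix a point $p\in U$ and a principal
curvature which does not vanish at $p$. We number the principal curvatures
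so that it is $\kappa_1$, and put
\[
 \kappa=\kappa_1,\qquad t_0=1/\kappa(p),\qquad q=g^{t_0}(p).
\]
Local coordinates are always centered at $p$. We write $O(u^m)$ for a
smooth multiple of $u^m$, and $O(m)$ for a germ in two variables whose
$(m-1)$-jet vanishes.

\subsection{Lines of curvature}\label{sec:lines}

Let $g(p)$ be a non-umbilic point. The principal curvatures
$\kappa_1,\kappa_2$ and unit principal vector fields $\bv_1,\bv_2$ are then
smooth near $p$. We use curvature line coordinates $(u,v)$ (see
\cite[Section~3-4]{dC}), in which
\[
 \langle g_u,g_v\rangle=0,\qquad \n_u=-\kappa_1g_u,\qquad
 \n_v=-\kappa_2g_v .
\]
We choose $u$ so that the line of curvature $\gamma(u)=g(u,0)$ has unit
speed. The last two equations, which are Rodrigues' formula, give
\begin{equation}\label{eq:rod}
 g^{t_0}_u=a\,g_u,\quad g^{t_0}_v=b\,g_v,\qquad\text{where}\quad
 a=1-t_0\kappa_1,\quad b=1-t_0\kappa_2 .
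\end{equation}
Note that $a(p)=0$ and $b(p)\ne0$.

\subsection{Ridge points and sub-parabolic points}\label{sec:ridge}

The non-umbilic point $g(p)$ is a \emph{ridge point} relative to $\bv_1$ if
$\bv_1\kappa(p)=0$. It has \emph{order} $m$ if $\bv_1^{\,j}\kappa(p)=0$ for
$1\le j\le m$ and $\bv_1^{m+1}\kappa(p)\ne0$. The $u$-axis is an integral
curve of $\bv_1=\partial_u/\|g_u\|$, parametrized by $u$. Hence $a(u,0)$ has
a simple zero at $u=0$ if $g(p)$ is not a ridge point, and a zero of order
exactly $m+1$ if it is a ridge point of order $m$.

The \emph{ridge line} is given by the equation $\bv_1\kappa=0$. As in
\cite{FH}, a point of it is \emph{non-singular} if $d(\bv_1\kappa)\ne0$
there. The point $g(p)$ is \emph{sub-parabolic} relative to $\bv_2$ if
$\bv_2\kappa(p)=0$, that is, if $\kappa_v(p)=0$.

\begin{lemma}\label{lem:curve}
Let $g(p)$ be a non-umbilic point.
\begin{enumerate}
\item[{\rm(1)}] The vectors $\n(p),\gamma'(0),\gamma''(0)$ are linearly
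independent if and only if $g(p)$ is not sub-parabolic relative to $\bv_2$.
\item[{\rm(2)}] Let $g(p)$ be a second order ridge point relative to
$\bv_1$. Then $\gamma'(0),\gamma''(0),\gamma'''(0)$ are linearly independent
if and only if $p$ is a non-singular point of the ridge line.
\end{enumerate}
\end{lemma}

\begin{proof}
Along $\gamma$, the vectors $\e_1=\gamma'$, $\e_2=g_v/\|g_v\|$ and $\n$ are
orthonormal, and $\n'=-\kappa\e_1$. So, with $\rho$ the geodesic curvature
of $\gamma$,
\[
 \e_2'=-\rho\,\e_1,\qquad \gamma''=\rho\,\e_2+\kappa\,\n,\qquad
 \gamma'''\equiv\rho'\e_2+\kappa_u\n \pmod{\e_1}.
\]
Thus the vectors in (1) are independent if and only if $\rho(0)\ne0$. In
(2) we have $\kappa_u(p)=0\ne\kappa(p)$, so the vectors there are
independent if and only if $\rho'(0)\ne0$.

By \eqref{eq:rod} we may write $g^{t_0}_v(u,0)=r(u)\e_2$ with $r(0)\ne0$.
Along $\gamma$, the equality $(g^{t_0}_v)_u=(g^{t_0}_u)_v$ reads
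\[
 r'\e_2-r\rho\,\e_1=-t_0\kappa_v\e_1+a\,g_{uv}.
\]
At $u=0$ it gives $r'(0)=0$ and $r(0)\rho(0)=t_0\kappa_v(p)$. This proves
(1). In (2) we have $a(u,0)=O(u^2)$, so $r\rho=t_0\kappa_v+O(u^2)$ along
$\gamma$. Differentiating, we get $r(0)\rho'(0)=t_0\kappa_{uv}(p)$. Finally
$\bv_1\kappa=\kappa_u/\|g_u\|$ and $\kappa_u(p)=\kappa_{uu}(p)=0$, so
$d(\bv_1\kappa)_p=\kappa_{uv}(p)\,dv$. This proves (2).
\end{proof}

\subsection{Umbilics}\label{sec:umbilics}

Let $g(p)$ be an umbilic. After a rigid motion and a change of parameters
we have $\n(p)=(0,0,1)$ and
\begin{equation}\label{eq:monge}
 g=(u,v,f),\qquad f=\frac{u^2+v^2}{2t_0}+f_3(u,v)+O(4),
\end{equation}
where $f_3$ is a cubic form. Suppose that $f_3$ has no repeated factor. The
umbilic is called \emph{hyperbolic} if $f_3$ has one real root direction,
and \emph{elliptic} if it has three. It is \emph{right-angled} if the
quadratic form $\det\Hess f_3$ has two real root directions which are
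orthogonal for the metric $u^2+v^2$.

Take a real linear factor of $f_3$ as a coordinate $Y$, complete the square
in the remaining factor, and rescale. This gives linear coordinates $(X,Y)$
in which
\begin{equation}\label{eq:cubic}
 f_3=X^2Y+\varepsilon Y^3,\qquad
 \det\Hess_{(X,Y)}f_3=4(3\varepsilon Y^2-X^2).
\end{equation}
Here $\varepsilon=1$ for a hyperbolic umbilic and $\varepsilon=-1$ for an
elliptic one. A linear change of coordinates only multiplies the Hessian
determinant by a positive constant.

\begin{lemma}\label{lem:right}
The form $u^2+v^2$ is a linear combination of $XY$ and
$X^2+3\varepsilon Y^2$ if and only if the umbilic is hyperbolic and
right-angled.
\end{lemma}

\begin{proof}
Write $u^2+v^2=\alpha X^2+2\beta XY+\delta Y^2$, where $\alpha,\delta>0$.
This is such a combination if and only if $\delta=3\varepsilon\alpha$, which
is impossible for $\varepsilon=-1$. For $\varepsilon=1$, the root directions
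of the Hessian determinant are $(X,Y)=(\pm\sqrt3,1)$, and their scalar
product is $\delta-3\alpha$.
\end{proof}

\section{Singularities of parallel surfaces}

\subsection{Augmented distance squared functions}\label{sec:unfoldings}

Let $\cE$ be the ring of smooth function germs on $(\R^2,0)$, with maximal
ideal $\cM$. For $h\in\cM$ we consider the ideals
\[
 J(h)=\langle h_u,h_v\rangle,\qquad I(h)=\langle h,h_u,h_v\rangle ,
\]
which do not depend on the coordinates. Two germs are
\emph{$\cK$-equivalent} if they agree up to a change of coordinates and
multiplication by a unit. A germ has an \emph{$A_k$ singularity} if it is
$\cK$-equivalent to $u^{k+1}\pm v^2$, and a \emph{$D_4^\pm$ singularity} if
it is $\cK$-equivalent to $u^2v\pm v^3$.

An \emph{unfolding} of $h$ is a germ $F(u,v,y)$ with $F(u,v,y^0)=h(u,v)$.
Its \emph{velocities} are the germs $\partial F/\partial y_l(u,v,y^0)\in\cE$.
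Its \emph{discriminant set} $\cD(F)$ is the projection to the $y$-space of
the germ $\{F=F_u=F_v=0\}$. It is \emph{$\cK$-versal} if every unfolding of
$h$ is induced from it, up to a family of $\cK$-equivalences. We use the
following standard facts (see \cite[Sections 6 and 8]{AGV} and \cite{Ma}).
\begin{enumerate}
\item[(F1)] An unfolding of $h$ is $\cK$-versal if and only if its
velocities span $\cE/I(h)$ over $\R$.
\item[(F2)] Two $\cK$-versal unfoldings of $\cK$-equivalent germs, with the
same number of parameters, have diffeomorphic discriminant sets.
\item[(F3)] If $\cM^{m+1}\subset\cM^2J(h)$, then a change of coordinates
transforms $h$ into its Taylor polynomial of degree $m$.
\end{enumerate}
By (F1), the unfoldings
\[
 u^{k+1}\pm v^2+y_0+y_1u+\dots+y_{k-1}u^{k-1},\qquad
 u^2v\pm v^3+y_0+y_1u+y_2v+y_3v^2
\]
are $\cK$-versal; for $k=2$ we add a dummy third parameter. Solving
$F=F_u=F_v=0$ shows that their discriminant sets are, up to linear changes
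of coordinates, the images of the following germs:
\[
\begin{array}{lll}
 A_2: & (u,\ v^2,\ v^3), & \text{\emph{cuspidal edge}},\\
 A_3: & (u,\ 3v^4+uv^2,\ 4v^3+2uv), & \text{\emph{swallowtail}},\\
 A_4: & (u,\ 5v^4+2uv+3v^2w,\ 4v^5+uv^2+2v^3w,\ w),
      & \text{\emph{butterfly}},\\
 D_4^\pm: & (uv,\ u^2+2vw\pm3v^2,\ 2u^2v+v^2w\pm2v^3,\ w),
      & \text{\emph{$4$-dimensional $D_4^\pm$}}.
\end{array}
\]

We regard the function $\Phi$ of \eqref{eq:Phi} as a germ at $(p,q,t_0)$,
and set
\[
 \Phi^{t_0}(u,v,x)=\Phi(u,v,x,t_0),\qquad \varphi(u,v)=\Phi(u,v,q,t_0).
\]
Both $\Phi^{t_0}$ and $\Phi$ are unfoldings of $\varphi$. The velocities of
$\Phi^{t_0}$ are the three components of $g-q$, and $\Phi$ has in addition
the constant velocity $t_0\ne0$.

The equations $\Phi_u=\Phi_v=0$ say that $x=g+s\n$ for some $s$. Then
$\Phi=0$ says that $s^2=t^2$, and so $s=t$, since both are near $t_0$. Thus
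$\cD(\Phi)$ is the image of the germ $(u,v,t)\mapsto(g^t(u,v),t)$. Its
section by the hyperplane $t=t_0$ is $\cD(\Phi^{t_0})$, which is the
parallel surface $g^{t_0}$ at $p$.

\subsection{The main theorem}

\begin{theorem}[{Fukui and Hasegawa \cite[Theorem~3.4]{FH}}]\label{thm:main}
Let $g:U\to\R^3$ be a regular surface, let $p\in U$, and let
$t_0=1/\kappa_1(p)$, where $\kappa_1$ is either principal curvature and
$\kappa_1(p)\ne0$. The parallel surface $g^{t_0}$ at $p$ is the section of
$\cD(\Phi)$ by the hyperplane $t=t_0$, and the following hold.
\begin{enumerate}
\item[{\rm(1)}] If $g(p)$ is neither an umbilic nor a ridge point relative
to $\bv_1$, then $\varphi$ has an $A_2$ singularity, $\Phi^{t_0}$ is
$\cK$-versal, and $g^{t_0}$ is locally diffeomorphic to the cuspidal edge.
\item[{\rm(2)}] If $g(p)$ is a first order ridge point relative to $\bv_1$,
then $\varphi$ has an $A_3$ singularity. The unfolding $\Phi^{t_0}$ is
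$\cK$-versal if and only if $g(p)$ is not sub-parabolic relative to $\bv_2$.
When it is versal, $g^{t_0}$ is locally diffeomorphic to the swallowtail.
\item[{\rm(3)}] If $g(p)$ is a second order ridge point relative to $\bv_1$,
then $\varphi$ has an $A_4$ singularity. The unfolding $\Phi$ is
$\cK$-versal if and only if $p$ is a non-singular point of the ridge line
relative to $\bv_1$. When it is versal, $\cD(\Phi)$ is locally diffeomorphic
to the butterfly.
\item[{\rm(4)}] If $g(p)$ is a hyperbolic umbilic, then $\varphi$ has a
$D_4^+$ singularity. The unfolding $\Phi$ is $\cK$-versal if and only if the
umbilic is not right-angled. When it is versal, $\cD(\Phi)$ is locally
diffeomorphic to the $4$-dimensional $D_4^+$ singularity.
\item[{\rm(5)}] If $g(p)$ is an elliptic umbilic, then $\varphi$ has a
$D_4^-$ singularity, $\Phi$ is $\cK$-versal, and $\cD(\Phi)$ is locally
diffeomorphic to the $4$-dimensional $D_4^-$ singularity.
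\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:proof}. In \cite{FH} the versality
hypothesis is not repeated in the last sentences of (2)--(4), but those
sentences are deduced from it. Theorem~\ref{thm:fronts}~(2) below shows that
it has to be understood.

\subsection{The remaining singularities of fronts}

For completeness we include the companion result \cite[Theorem~3.5]{FH}.
This subsection is not used in the proof of Theorem~\ref{thm:main}. As in
\cite{FH}, it rests on criteria for fronts, and away from umbilics the
argument is that of \cite{T}.

Let $H:U\to\R^3$ be a front, that is, a map with a unit normal $\nu$ such
that $(H,\nu)$ is an immersion. Let $\lambda$ be a unit multiple of
$\det(H_u,H_v,\nu)$. If $\rank dH_p=1$, let $\eta$ be a vector field which
spans $\ker dH$ at the singular points near $p$. The criteria of
\cite{IS,IST,S}, collected in \cite[Lemmas 3.1 and 3.2]{PRST}, identify the
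germ $H$ up to diffeomorphisms of source and target. All conditions are
taken at $p$.
\begin{itemize}
\item If $\rank dH=1$, $d\lambda\ne0$ and
$\eta\lambda=\eta^2\lambda=0\ne\eta^3\lambda$, then $H$ is the
\emph{cuspidal butterfly} $(4u^5+u^2v,\,5u^4+2uv,\,v)$.
\item If $\rank dH=1$, $d\lambda=0$ and $\det\Hess\lambda>0$ (resp.\
$\det\Hess\lambda<0$ and $\eta^2\lambda\ne0$), then $H$ is the
\emph{cuspidal lips} (resp.\ \emph{beaks})
$(3u^4\pm2u^2v^2,\,u^3\pm uv^2,\,v)$.
\item If $dH=0$ and $\det\Hess\lambda<0$ (resp.\ $>0$), then $H$ is the
\emph{$3$-dimensional $D_4^+$} (resp.\ $D_4^-$) \emph{singularity}
$(uv,\,u^2\pm3v^2,\,u^2v\pm v^3)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~3.5]{FH}}]\label{thm:fronts}
Take ridge points relative to $\bv_1$ and sub-parabolic points relative to
$\bv_2$.
\begin{enumerate}
\item[{\rm(1)}] At a second order ridge point which is not sub-parabolic,
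$g^{t_0}$ is a cuspidal butterfly.
\item[{\rm(2)}] At a sub-parabolic ridge point, $g^{t_0}$ is a cuspidal lips
if $\det\Hess\kappa(p)>0$. It is a cuspidal beaks if $\det\Hess\kappa(p)<0$
and the ridge point has order one.
\item[{\rm(3)}] At a hyperbolic $($resp.\ elliptic$)$ umbilic, $g^{t_0}$ is a
$3$-dimensional $D_4^+$ $($resp.\ $D_4^-)$ singularity.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $g^{t_0}$ is a front with normal $\n$, because $g^{t_0}-t_0\n=g$ is
an immersion. Away from umbilics, \eqref{eq:rod} allows us to take
$\lambda=\kappa-\kappa(p)$ and $\eta=\partial_u$. Then (1) and (2) are the
first two criteria. At an umbilic, \eqref{eq:monge} shows that the shape
operator $S$ has matrix $\Hess f+O(2)$, so that
$\mathrm{id}-t_0S=-t_0\Hess f_3+O(2)$. Hence $dg^{t_0}_p=0$, and we may take
\[
 \lambda=\det(\mathrm{id}-t_0S)=t_0^2\det\Hess f_3+O(3).
\]
By \eqref{eq:cubic}, its quadratic part is indefinite for $\varepsilon=1$
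and definite for $\varepsilon=-1$. This gives (3).
\end{proof}

\section{Criteria for $A_k$ and $D_4^\pm$ singularities}

Each of the next two lemmas gives both the type of a germ $h$ and its ideal
$I(h)$.

\begin{lemma}\label{lem:Ak}
Let $k\ge2$, and let $h\in\cM$ satisfy
\[
 h_u(u,0)=cu^k+O(u^{k+1}),\qquad h_v(u,0)=O(u^{k+1}),\qquad
 h_{vv}(0,0)\ne0,
\]
where $c\ne0$. Then $h$ has an $A_k$ singularity, and
$I(h)=\langle u^k,v\rangle$.
\end{lemma}

\begin{proof}
Taylor's formula in $v$ gives
\[
 h=h(u,0)+v\,h_v(u,0)+v^2B(u,v)=u^{k+1}A(u,v)+v^2B(u,v),
\]
where $A$ and $B$ are smooth and non-zero at the origin. In the coordinates
$X=u|A|^{1/(k+1)}$ and $Y=v|B|^{1/2}$ we have $h=\pm X^{k+1}\pm Y^2$.
Therefore $I(h)=\langle X^k,Y\rangle=\langle u^k,v\rangle$.
\end{proof}

\begin{lemma}\label{lem:D4}
Let $h=X^2Y\pm Y^3+O(4)$. Then $h$ has a $D_4^\pm$ singularity, and
\[
 I(h)=\R\,XY+\R\,(X^2\pm3Y^2)+\cM^3 .
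\]
\end{lemma}

\begin{proof}
Modulo $\cM^3$ we have $h_X\equiv2XY$ and $h_Y\equiv X^2\pm3Y^2$. The
products of these two forms with $X$ and $Y$ span all cubic forms. So
$\cM^3\subset\cM J(h)+\cM^4$, and Nakayama's lemma gives
$\cM^3\subset\cM J(h)$. The first assertion now follows from (F3) with
$m=3$, and the second from $h\in\cM^3\subset I(h)$.
\end{proof}

\section{Singularities of $\varphi$ and $\cK$-versality}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. The statement about the hyperplane
section was shown in Subsection~\ref{sec:unfoldings}. Once the type of
$\varphi$ and the versality are known, the statements about diffeomorphism
types follow from (F2) and the list of models given there. It remains to
determine the type and the versality.

Away from umbilics, one proposition covers all orders. We use the
coordinates of Subsection~\ref{sec:lines}.

\begin{proposition}\label{prop:Ak}
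Suppose that $g(p)$ is not an umbilic, and that $a(u,0)$ has a zero of order
exactly $k-1$ at $u=0$, where $k\ge2$. Then $\varphi$ has an $A_k$
singularity. Moreover,
\begin{enumerate}
\item[{\rm(a)}] $\Phi^{t_0}$ is $\cK$-versal if and only if
$\n(p),\gamma'(0),\dots,\gamma^{(k-1)}(0)$ are linearly independent;
\item[{\rm(b)}] $\Phi$ is $\cK$-versal if and only if
$\gamma'(0),\dots,\gamma^{(k-1)}(0)$ are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $d\varphi=\langle q-g,dg\rangle$. Since $\n$ is normal to $g$, we
may replace $q-g$ by $q-g^{t_0}$:
\[
 \varphi_u=\langle q-g^{t_0},g_u\rangle,\qquad
 \varphi_v=\langle q-g^{t_0},g_v\rangle .
\]
Integrating the first equation of \eqref{eq:rod} along the $u$-axis, we
obtain
\[
 q-g^{t_0}(u,0)=-\int_0^u a(s,0)\gamma'(s)\,ds
 =cu^k\gamma'(0)+O(u^{k+1}),\qquad c\ne0 .
\]
As $\gamma'(0)=g_u(p)$ is a unit vector orthogonal to $g_v(p)$, it follows
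that
\[
 \varphi_u(u,0)=cu^k+O(u^{k+1}),\qquad \varphi_v(u,0)=O(u^{k+1}).
\]
The second equation of \eqref{eq:rod} gives
$\varphi_{vv}(p)=-b(p)\|g_v(p)\|^2\ne0$. By Lemma~\ref{lem:Ak}, $\varphi$
has an $A_k$ singularity and $I(\varphi)=\langle u^k,v\rangle$.

Consequently $h\mapsto(h,\partial_uh,\dots,\partial_u^{k-1}h)(p)$ identifies
$\cE/I(\varphi)$ with $\R^k$. The velocities of $\Phi^{t_0}$ are the
components of $g-q$, so they become the rows of the $3\times k$ matrix
\[
 \bigl(-t_0\n(p),\ \gamma'(0),\ \dots,\ \gamma^{(k-1)}(0)\bigr).
\]
By (F1), versality means that this matrix has rank $k$, which is (a). For
$\Phi$ we add the row $(t_0,0,\dots,0)$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ $(1)$--$(3)$]
By Subsection~\ref{sec:ridge}, these are the cases $k=2,3,4$ of
Proposition~\ref{prop:Ak}. For (1), use (a) and the independence of $\n(p)$
and $\gamma'(0)$. For (2), use (a) and Lemma~\ref{lem:curve}~(1). For (3),
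use (b) and Lemma~\ref{lem:curve}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ $(4)$ and $(5)$]
In the form \eqref{eq:monge} we have $q=(0,0,t_0)$, and hence
\[
 \varphi=t_0f-\frac12(u^2+v^2+f^2)=t_0f_3+O(4).
\]
By \eqref{eq:cubic} and Lemma~\ref{lem:D4} applied to $\varphi/t_0$, the
germ $\varphi$ has a $D_4^+$ singularity if $\varepsilon=1$ and a $D_4^-$
singularity if $\varepsilon=-1$. Moreover, $\cE/I(\varphi)$ is the
four-dimensional space of $2$-jets modulo $XY$ and $X^2+3\varepsilon Y^2$.

The velocities of $\Phi$ are $u$, $v$, $f-t_0$ and $t_0$. Their $2$-jets
span the same space as $1$, $u$, $v$ and $u^2+v^2$. So, by (F1), $\Phi$ is
$\cK$-versal if and only if $u^2+v^2$ is not a linear combination of $XY$
and $X^2+3\varepsilon Y^2$. By Lemma~\ref{lem:right}, this fails exactly at
the right-angled hyperbolic umbilics.
\end{proof}

\begin{remark}
Proposition~\ref{prop:Ak} also covers the ridge points of higher order. At a
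ridge point of order $m$, the germ $\varphi$ has an $A_{m+2}$ singularity.
Since $\gamma$ has curvature at least $|\kappa(p)|>0$ at $u=0$, part (b)
shows that $\Phi$ is always $\cK$-versal for $m=1$. For $m=2$ it is
$\cK$-versal exactly when $\gamma$ has non-zero torsion at $u=0$, and for
$m\ge3$ it never is.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV}
\textsc{V. I. Arnol'd, S. M. Gusein-Zade and A. N. Varchenko},
Singularities of differentiable maps, Vol.~I, Monogr. Math. 82,
Birkh\"auser, Boston, 1985.

\bibitem{B}
\textsc{J. W. Bruce}, Wavefronts and parallels in Euclidean space,
Math. Proc. Cambridge Philos. Soc. 93 (1983), 323--333.

\bibitem{BG}
\textsc{J. W. Bruce and P. J. Giblin}, Curves and singularities,
second edition, Cambridge University Press, Cambridge, 1992.

\bibitem{BW}
\textsc{J. W. Bruce and T. C. Wilkinson}, Folding maps and focal sets,
Singularity theory and its applications, Part~I, 63--72,
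Lecture Notes in Math. 1462, Springer, Berlin, 1991.

\bibitem{dC}
\textsc{M. P. do Carmo}, Differential geometry of curves and surfaces,
Prentice-Hall, Englewood Cliffs, 1976.

\bibitem{FH}
\textsc{T. Fukui and M. Hasegawa}, Singularities of parallel surfaces,
Tohoku Math. J. (2) 64 (2012), 387--408; arXiv:1203.3715.

\bibitem{IS}
\textsc{S. Izumiya and K. Saji}, The mandala of Legendrian dualities for
pseudo-spheres in Lorentz-Minkowski space and ``flat'' spacelike surfaces,
J. Singul. 2 (2010), 92--127.

\bibitem{IST}
\textsc{S. Izumiya, K. Saji and M. Takahashi}, Horospherical flat surfaces
in hyperbolic 3-space, J. Math. Soc. Japan 62 (2010), 789--849.

\bibitem{Ma}
\textsc{J. Martinet}, Singularities of smooth functions and maps,
London Math. Soc. Lecture Note Ser. 58, Cambridge University Press,
Cambridge, 1982.

\bibitem{Mo}
\textsc{R. Morris}, The sub-parabolic lines of a surface,
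The mathematics of surfaces VI, 79--102, Oxford University Press,
New York, 1996.

\bibitem{PRST}
\textsc{M. Pember, W. Rossman, K. Saji and K. Teramoto}, Characterizing
singularities of a surface in Lie sphere geometry,
Hokkaido Math. J. 48 (2019), 281--308; arXiv:1703.04257.

\bibitem{P1}
\textsc{I. R. Porteous}, The normal singularities of a submanifold,
J. Differential Geom. 5 (1971), 543--564.

\bibitem{P2}
\textsc{I. R. Porteous}, Geometric differentiation, second edition,
Cambridge University Press, Cambridge, 2001.

\bibitem{S}
\textsc{K. Saji}, Criteria for $D_4$ singularities of wave fronts,
Tohoku Math. J. (2) 63 (2011), 137--147; arXiv:0906.5270.

\bibitem{T}
\textsc{K. Teramoto}, Cuspidal edges on focal surfaces of regular surfaces,
preprint, arXiv:2509.00860.

\end{thebibliography}
\end{document}
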